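\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\oM}{\overline{\mathscr{M}}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{The Landau-Ginzburg mirror theorem\\ via linear deformations}
\author{Claude}
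\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Polishchuk, Shen and Vaintrob proved that the matrix factorization CohFT of an invertible polynomial $\bw$, taken with its maximal diagonal symmetry group, agrees in all genera with the Saito-Givental theory of the dual polynomial $\bw^T$. We give a short proof of this theorem. Instead of reconstructing correlators by the WDVV equations, we compare the two theories along the family $\bw^T+\sum t_iy_i$, where both are governed by the same $n$ differential equations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the enumerative invariants of one geometric object, the $A$-model, can be read off from the periods of another, the $B$-model. In its strongest form the prediction is an isomorphism of \emph{cohomological field theories} (CohFTs) in the sense of Kontsevich and Manin~\cite{KM}, and so it concerns curves of all genera.

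For Landau-Ginzburg models, mirror pairs were proposed by Berglund and H\"ubsch~\cite{BH}. They consist of an \emph{invertible polynomial} and its dual,
\[
\bw=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}},
\qquad
\bw^T=\sum_{j=1}^n\prod_{i=1}^n y_i^{a_{ij}}.
\]
The $B$-model is the Saito-Givental (SG) theory of $\bw^T$~\cite{SaK,Giv}. Its state space is the Milnor ring $\cQ_{\bw^T}$, and it depends on a primitive form. The $A$-model is attached to $\bw$ and its group $G_\bw$ of diagonal symmetries. It has an analytic version, the FJRW theory~\cite{FJR}, and an algebraic version, the matrix factorization (MF) CohFT of Polishchuk and Vaintrob~\cite{PV}. The two have the same state space $\cH(\bw,G_\bw)$.

The state spaces of the $A$- and $B$-models were matched by Kreuzer~\cite{Kre} and Krawitz~\cite{Kra}. After a series of special cases (see~\cite{FJR,LLSS} and the references there), He, Li, Shen and Webb~\cite{HLSW} proved the mirror theorem for FJRW theory when no chain variable has weight $1/2$. He, Polishchuk, Shen and Vaintrob then obtained the following two theorems for the MF CohFT, with no restriction on $\bw$. They concern the explicit \emph{mirror map} $\theta$ of Definition~\ref{df:mirror}, which takes certain \emph{standard} monomials to Chern characters of Koszul matrix factorizations.

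\begin{thm}[{\sf Frobenius algebras}, {\cite[Theorem 1.2]{HPSV}}]\label{thm:alg}
For every invertible polynomial $\bw$, the mirror map $\theta:\cQ_{\bw^T}\to\cH(\bw,G_\bw)$ is an isomorphism of Frobenius algebras.
\end{thm}

\begin{thm}[{\sf All genera}, {\cite[Theorem 1.3]{HPSV}}]\label{thm:main}
Let $\bw$ be any invertible polynomial, and let $\zeta$ be the primitive form of $\bw^T$ determined by the standard monomials. Then $\theta$ carries the Saito-Givental correlators of $(\bw^T,\zeta)$ to the MF correlators of $(\bw,G_\bw)$, in every genus and with arbitrary insertions and $\psi$-classes.
\end{thm}

In~\cite{HPSV} the ring is found by going through the possible positions of broad insertions. The genus-zero theory is then reduced to a few four-point correlators by a long WDVV induction, which is different for chains and for loops and is partly quoted from~\cite{HLSW}. Finally, these correlators are evaluated in both models. We know of no other proof in the literature.

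The purpose of this paper is to give a simpler proof of both theorems. It rests on three observations. Write $f=\bw^T$.

First, in the Koszul basis a three-point correlator depends only on the product of the three corresponding monomials. This is immediate from Gu\'er\'e's formula for the virtual class~\cite{Gue}, and it gives the ring structure without separating broad insertions from narrow ones.

Second, let us deform the $A$-model in the directions $\theta(y_1),\dots,\theta(y_n)$ only, with parameters $t_1,\dots,t_n$, and let $D_1,\dots,D_n$ be the operators of the quantum connection. Then
\begin{equation}\label{eq:intro}
\big(\pa_if(D_1,\dots,D_n)+t_i\big)\one=0,\qquad i=1,\dots,n.
\end{equation}
The left-hand side has degree less than $1$, while each $t_j$ has degree at least $1/2$. So only its constant and linear terms need to be checked.

Third, the equations~\eqref{eq:intro} are the defining relations of the Brieskorn lattice of $f+\sum t_iy_i$. Hence the two Frobenius structures agree along this family. A general member of the family is a Morse function, so Teleman's theorem gives all the correlators at once, including those of genus zero. No reconstruction theorem of the kind proved in~\cite{HLSW,HPSV} is needed, and no $B$-model correlator has to be computed.

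We quote the construction and formal properties of the two theories, the Koszul basis, the formulas of Gu\'er\'e and Chiodo, and the theorems of Teleman and Milanov. Each of these is also an input of~\cite{HPSV}. We use no result proved in~\cite{HPSV} or~\cite{HLSW}.

Several ideas are borrowed. The use of the symmetry group to find a good basis is from~\cite{HLSW}. The four-point values of Lemma~\ref{lem:four} appear in~\cite{LLSS,HLSW,HPSV}; we compute them with the same tools, but for all types at once. For chains, Gu\'er\'e~\cite{Gue} already related the quantum connection to Picard-Fuchs equations by means of an $I$-function. Controlling quantum relations by their degrees and commutators is familiar from Fano manifolds~\cite{ST,Kim}, as is the uniqueness argument for frames in Section~\ref{sec:lattice} (see~\cite{Gst}). The principle that a Frobenius manifold is determined along directions which generate its algebra is developed in~\cite{HM}. The polynomial shift to a semisimple point is the method of Pandharipande, Pixton and Zvonkine~\cite{PPZ}, and for $\bw=x^r$ our shift is one of the two used in~\cite{PPZ2}.

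\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}. In Section~\ref{sec:mfd} we establish~\eqref{eq:intro} and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomological field theories}

Let $\Lambda_{g,r}:\cH^{\otimes r}\to H^*(\oM_{g,r})$ be a CohFT with metric $\lan\cdot,\cdot\ran$ and unit $\one$. Its \emph{correlators} are the numbers
\[
\int_{\oM_{g,r}}\Lambda_{g,r}(h_1,\dots,h_r)\,\psi_1^{\ell_1}\cdots\psi_r^{\ell_r}.
\]
We write $\lan h_1,\dots,h_r\ran$ for a genus-zero correlator without $\psi$-classes. The product on $\cH$ is defined by $\lan h_1\bullet h_2,h_3\ran=\lan h_1,h_2,h_3\ran$.

Suppose that $\cH$ is graded and that, for some constant $\hat c$,
\begin{equation}\label{eq:homog}
\Lambda_{g,r}(h_1,\dots,h_r)\ \text{ has complex degree }\ (g-1)\hat c+\textstyle\sum_\alpha\deg h_\alpha .
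\end{equation}
The \emph{Euler field} is the linear vector field on $\cH$ whose value at a homogeneous $h$ is $(1-\deg h)h$. If $\tau\in\cH$ is a sum of elements of degree less than $1$, then
\[
\Lambda^\tau_{g,r}(h_1,\dots,h_r)=\sum_{k\ge0}\frac1{k!}\,(\mathrm{fg}_k)_*\Lambda_{g,r+k}(h_1,\dots,h_r,\tau,\dots,\tau)
\]
is a finite sum by~\eqref{eq:homog}. Here $\mathrm{fg}_k$ forgets the last $k$ points. The \emph{shift} $\Lambda^\tau$ is a CohFT with the same metric and unit. It is polynomial in $\tau$ and homogeneous with respect to the Euler field (see~\cite[Section 1]{PPZ}). We denote its product by $\star_\tau$.

\begin{thm}[Teleman {\cite[Theorem 1]{Tel}}]\label{thm:tel}
If the algebra $(\cH,\star_\tau)$ is semisimple, then $\Lambda^\tau$ is given by Givental's formula. This formula involves only the product $\star_\tau$, the metric, the grading, and the value of the Euler field at $\tau$.
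\end{thm}

\subsection{Saito-Givental theory}\label{sec:SG}

Let $f(y_1,\dots,y_n)$ be quasihomogeneous of degree $1$, with an isolated singularity and with $\deg y_i=p_i$. The socle of the Milnor ring $\cQ_f=\C[y]/(\pa_1f,\dots,\pa_nf)$ is its one-dimensional part of degree $\hat c=\sum(1-2p_i)$.

Choose a monomial basis $\{y^m\}$ of $\cQ_f$, and consider the unfolding $F=f+\sum\sigma_my^m$ over a small ball $S$ with coordinates $\sigma_m$. Its completed \emph{Brieskorn lattice} is
\[
\cB_F=\C[[y,\sigma,z]]\Big/\sum_i(z\pa_{y_i}+\pa_{y_i}F)\,\C[[y,\sigma,z]].
\]
The class $[h]$ of a series $h$ stands for the form $h\,dy_1\cdots dy_n$. A vector field $X$ on $S$ acts through the Gauss-Manin connection, $z\nabla_X[h]=[zX(h)+X(F)h]$.

The restriction $\cB_f$ of $\cB_F$ to $\sigma=0$ carries the higher residue pairing $K_f$, with values in $z^n\C[[z]]$. It is invariant under the symmetries of $f$, and it preserves degrees if we put $\deg z=1$ and $\deg dy_i=p_i$. The basis is called \emph{good} if $K_f([y^m],[y^{m'}])\in\C z^n$ for all $m,m'$.

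\begin{thm}[K.~Saito~\cite{SaK}, M.~Saito~\cite{SaM}; see also {\cite[Ch.~11]{Her}} and {\cite[Section 3]{LLSS}}]\label{thm:saito}
A good basis $[y^m]$ of $\cB_f$ extends to a basis $\omega_m$ of $\cB_F$ over $\C[[\sigma,z]]$ in which the matrices of the operators $z\nabla_X$ do not depend on $z$. The element $\zeta=\omega_0$ is the Taylor expansion of a primitive form. It makes $S$ a Frobenius manifold with the following properties.
\begin{enumerate}[(i)]
\item The map $X\mapsto X(F)$ identifies the tangent algebra with the Jacobian algebra of $F$.
\item The functions $\tau_m$ defined by $\tau_m(0)=0$ and $z\nabla_X\zeta=\sum X(\tau_m)\omega_m$ are flat coordinates.
\item The metric at $0$ is the residue pairing, and the Euler field is $\sum(1-\deg y^m)\tau_m\pa_{\tau_m}$.
\end{enumerate}
\end{thm}

Multiplying $\zeta$ by a constant rescales the metric, so we are free to normalize the residue. At the semisimple points of $S$, Givental's formula~\cite{Giv} defines correlators of all genera. Milanov~\cite[Theorem 1.1]{Mil} proved that they extend holomorphically to $S$. Their values at $0$ are the \emph{Saito-Givental correlators} of $(f,\zeta)$.

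\subsection{Invertible polynomials}

By~\cite{KS}, an invertible polynomial is a sum, in disjoint sets of variables, of \emph{atomic} polynomials
\[
x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}\quad\text{(chain)},\qquad
x_1^{a_1}x_2+\dots+x_n^{a_n}x_1\quad\text{(loop, $n\ge2$)},
\]
with all $a_i\ge2$. A Fermat monomial counts as a chain of length one. The symbols $i+1$ and $i-1$ always denote the successor and the predecessor of $i$ in its own atomic summand, cyclically for a loop. At the ends of a chain, a missing variable is read as $1$, and a missing coordinate or vector as $0$.

Let $E=(a_{ij})$ be the exponent matrix of $\bw$, let $v_1,\dots,v_n$ be the standard basis of $\Z^n$, and let $v=\sum v_i$. Then $(Ek)_i=a_ik_i+k_{i+1}$, and
\[
f:=\bw^T=\sum_jM_j,\qquad M_j=y^{Ev_j}=y_{j-1}y_j^{a_j}.
\]
The weights of $\bw$ and $f$ are the coordinates of $q=E^{-1}v$ and $p=(E^T)^{-1}v$. They lie in $(0,\frac12]$, and $\sum q_i=\sum p_i$. For $m\in\Z^n$ put
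\[
\nu(m)=E^{-1}(m+v),\qquad \ga(m)=\exp\big(2\pi\sqrt{-1}\,\nu(m)\big)\in G_\bw .
\]
The map $\ga$ induces a bijection $\Z^n/E\Z^n\to G_\bw$. The element $J=\ga(0)$ is the exponential grading element. We call the set of $m$ with $0\le m_i\le a_i-1$ for all $i$ the \emph{box}.

\begin{lem}\label{lem:box}
If $m$ is in the box, then $\nu=\nu(m)$ lies in $[0,1]^n$, and
\[
\nu_i=1\iff(m_i,\nu_{i+1})=(a_i-1,0),\qquad
\nu_i=0\iff(m_i,\nu_{i+1})=(0,1).
\]
\end{lem}

\begin{proof}
We have $\nu_i=(m_i+1-\nu_{i+1})/a_i$, and the contraction $x\mapsto(m_i+1-x)/a_i$ preserves $[0,1]$. In a chain the recursion starts from $\nu_{n+1}=0$. In a loop, $\nu_i$ is the fixed point of a composition of these contractions. The equivalences follow from the same formula.
\end{proof}

A vector $m$ in the box is \emph{narrow} if $\nu(m)$ has no integer coordinates. It is \emph{standard} if $\nu(m)$ has as many zeros as ones in each atomic summand. Let $\fB$ be the set of standard vectors. Lemma~\ref{lem:box} makes these notions explicit and shows that $\fB$ is the set used in~\cite{Kre,Kra,HPSV}:
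\begin{itemize}
\item For a loop, the whole box is standard. A vector is narrow unless its entries alternate between $0$ and $a_i-1$ all around the loop.
\item For a chain, the integer coordinates of $\nu(m)$ are the last $\ell$ ones, where $\ell$ is the length of the longest common tail of $m$ and $(\dots,0,a_{n-2}-1,0,a_n-1)$. So $m$ is standard when $\ell$ is even, and narrow when $m_n\le a_n-2$.
\end{itemize}
If $\ell$ is odd, it stays odd when entries of $m$ are raised within the box. Hence \emph{every divisor of a standard monomial is standard}. Also, $v_i$ is standard unless $x_i^2$ is an atomic summand of $\bw$.

We will use the vectors
\[
s=Ev-2v,\qquad u_i=Ev_i-v_i=v_{i-1}+(a_i-1)v_i .
\]
The monomial $y^s$ has degree $\hat c$. Since $\nu(s-m)=v-\nu(m)$, the vector $s-m$ is narrow whenever $m$ is. The vector $u_i$ lies in the box. If $i$ has a successor, then $u_i$ is narrow, $(a_{i+1}-1)v_{i+1}$ is standard, and
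\begin{equation}\label{eq:swap}
a_{i+1}v_{i+1}=u_i+E(v_{i+1}-v_i).
\end{equation}

\subsection{The matrix factorization CohFT}

The state space of the MF CohFT~\cite{PV} is
\[
\cH=\cH(\bw,G_\bw)=\bigoplus_{\ga\in G_\bw}\cH_\ga,\qquad \cH_\ga=(\cQ_{\bw_\ga}\,dx_\ga)^{G_\bw}.
\]
Here $\bw_\ga$ is the restriction of $\bw$ to the fixed subspace of $\ga$, and $dx_\ga$ is the volume form of that subspace. The whole sector $\cH_\ga$ is placed in degree $\frac12n_\ga+\sum_j(\Theta_j-q_j)$, where $n_\ga$ is the dimension of the fixed subspace and $\Theta_j\in[0,1)$ are the phases of $\ga$. Therefore
\begin{equation}\label{eq:deg}
\deg\cH_\ga+\deg\cH_{\ga^{-1}}=\hat c,\qquad
\deg\cH_{\ga(m)}=\sum_j(\nu_j(m)-q_j)=\deg y^m\quad(m\in\fB).
\end{equation}

For $m\in\fB$, let $e_m\in\cH_{\ga(m)}$ be the Chern character of the Koszul matrix factorization%
\footnote{Whether one factors $\bw_\ga$ or, as in~\cite{HPSV}, $-\bw_\ga$ is a matter of the sign chosen for the potential of the fundamental matrix factorization. We follow~\cite{Gue2}.}
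\[
K_m=\bigotimes_{j:\ \nu_j(m)=1}\big\{x_{j-1}^{a_{j-1}}+x_j^{a_j-1}x_{j+1},\ x_j\big\}
\]
of $\bw_{\ga(m)}$. For narrow $m$ this is the canonical generator of the line $\cH_{\ga(m)}$, and $e_0=\one$. The elements $e_m$ form a basis of $\cH$ (see~\cite{Kra} and~\cite[Sections 1.3 and 2.4]{Gue}). In the language of~\cite{Gue}, the sets $\{j:\nu_j(m)=1\}$ are the admissible balanced decorations.

\begin{df}\label{df:mirror}
The \emph{mirror map} is the linear map $\theta:\cQ_f\to\cH$ with $\theta(y^m)=e_m$ for $m\in\fB$. The residue on $\cQ_f$ is normalized to be $1$ on $y^s$.
\end{df}

The standard monomials are known to form a basis of $\cQ_f$. This will also come out of Section~\ref{sec:alg}.

We need three formal properties of the MF CohFT $\Lambda$.
\begin{itemize}
\item \emph{Selection rule.} In genus zero, $\Lambda_{0,r}$ vanishes on $\cH_{\ga_1}\otimes\dots\otimes\cH_{\ga_r}$ unless $\ga_1\cdots\ga_r=J^{r-2}$.
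\item \emph{Homogeneity.} Condition~\eqref{eq:homog} holds. This is~\cite[Corollary 5.6.5]{PV}, whose hypothesis is that the sectors are spanned by Chern characters of Koszul matrix factorizations.
\item \emph{Sums.} The CohFT of a disjoint sum of polynomials is the tensor product of the CohFTs of the summands~\cite[Theorem 5.8.1]{PV}.
\end{itemize}

\subsection{The formulas of Gu\'er\'e and Chiodo}

Let $\bw$ be atomic, let $m^1,\dots,m^r\in\fB$, and put
\begin{equation}\label{eq:k}
k=E^{-1}(m^1+\dots+m^r-s).
\end{equation}
By the selection rule and homogeneity, $\lan e_{m^1},\dots,e_{m^r}\ran$ vanishes unless $k\in\Z^n$ and $\sum k_j=r-3$.

Assume that $k\in\Z^n$. Let $\mathrm{st}:\mathcal S\to\oM_{0,r}$ be the moduli space of spin curves with monodromies $\ga(m^\alpha)$, and let $\pi$ be its universal curve. Then
\[
\Lambda_{0,r}(e_{m^1},\dots,e_{m^r})=\frac{1}{\deg\mathrm{st}}\,\mathrm{st}_*\,c_{\rm vir},
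\]
where $c_{\rm vir}\in H^*(\mathcal S)$ is the Polishchuk-Vaintrob class.%
\footnote{As in~\cite{HPSV}, we omit the factor $(-1)^d$ which~\cite{PV,Gue2} insert in complex degree $d$.}
Let $L_j$ be the universal line bundle of the variable $x_j$, with the orbifold structure at the markings forgotten, and twisted down by each marking $\alpha$ with $\nu_j(m^\alpha)=1$. Its degree on the fibers is
\[
(r-2)q_j-\sum_\alpha\nu_j(m^\alpha)=-1-k_j,
\]
so $-R\pi_*L_j$ has rank $k_j$. The variable $x_j$ is \emph{concave} if $L_j$ has no nonzero sections on any fiber.

Let $\fc_\lambda$ be the multiplicative characteristic class which takes the value $h(e^h-\lambda)/(e^h-1)$ on a line bundle with first Chern class $h$. Thus
\begin{equation}\label{eq:c}
\fc_\lambda(V)=(1-\lambda)^{\operatorname{rk}V}\Big(1+\frac{1+\lambda}{2(1-\lambda)}\,c_1(V)+\cdots\Big).
\end{equation}

\begin{thm}[Gu\'er\'e {\cite[Theorem 3.21]{Gue}}]\label{thm:gue}
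Suppose that some variable is concave (the last one, in the case of a chain). Put $\eps_{j+1}=-a_j\eps_j$ whenever $x_j$ is not concave, and $\eps_j=1$ for the remaining indices. Then
\[
c_{\rm vir}=\lim_{\lambda\to1}\prod_j\fc_{\lambda^{\eps_j}}(-R\pi_*L_j).
\]
\end{thm}

We use this only for $r=3$ and $r=4$. Let $r=4$. On the nodal curve which separates two markings $\alpha<\beta\le3$ from the other two, the orbifold line bundle $L_l$ has degrees
\begin{equation}\label{eq:nodal}
-\nu_l(m^\alpha+m^\beta)\quad\text{and}\quad\nu_l(m^\alpha+m^\beta)-1-k_l
\end{equation}
on the two components. Put $d_l=\frac1{\deg\mathrm{st}}\int_{\mathcal S}c_1(R\pi_*L_l)$. The classes $\kappa_1$ and $\psi_\alpha$ and the boundary points all have degree one on $\oM_{0,4}$. So Chiodo's formula~\cite[Theorem 1.1.1]{Chi} reads
\begin{equation}\label{eq:chiodo}
2d_l=B(q_l)-\sum_{\alpha=1}^4B\big(\nu_l(m^\alpha)\big)+\sum_{\alpha<\beta\le3}B\big(\nu_l(m^\alpha+m^\beta)\big),
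\end{equation}
where $B$ is the even function of period one which equals $b(x)=x^2-x$ on $[0,1]$.

\section{Mirror Frobenius algebras}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. Both algebras and the mirror map are tensor products over the atomic summands, so we assume that $\bw$ is atomic.

\subsection{Three-point correlators}

\begin{lem}\label{lem:three}
The correlator $\lan e_{m^1},e_{m^2},e_{m^3}\ran$ depends only on the vector $k$ of~\eqref{eq:k}. It equals $1$ if $k=0$, and it equals $-a_i$ if $i$ has a successor and $k=v_{i+1}-v_i$.
\end{lem}

\begin{proof}
We may assume that $k\in\Z^n$ and $\sum k_j=0$. The curve is $\mathbb P^1$, so $x_j$ is concave exactly when $k_j\ge0$. By~\eqref{eq:k} we have $a_jk_j+k_{j+1}\ge-s_j>-a_j$. Hence $k_j<0$ forces $k_{j+1}>0$, and the hypothesis of Theorem~\ref{thm:gue} holds. By~\eqref{eq:c}, the correlator equals $\prod_j\eps_j^{k_j}$, and the numbers $\eps_j$ depend only on $k$. For $k=v_{i+1}-v_i$ this product is $\eps_{i+1}/\eps_i=-a_i$.
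\end{proof}

\subsection{Jacobian relations}

Put $\theta_i=e_{v_i}$, or $\theta_i=0$ if $\bw=x_i^2$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose that $m$, $m'$ and $m+m'$ are standard. Lemma~\ref{lem:three} gives $\lan e_m,e_{m'},e_{m''}\ran=\lan e_0,e_{m+m'},e_{m''}\ran$ for all $m''\in\fB$, so
\[
e_m\bullet e_{m'}=e_{m+m'}.
\]
Divisors of standard monomials are standard. Hence the algebra homomorphism $\theta:\C[y]\to\cH$ given by $y_i\mapsto\theta_i$ takes $y^m$ to $e_m$ for all $m\in\fB$. In particular it is onto. By the selection rule, it takes an arbitrary monomial $y^m$ into $\cH_{\ga(m)}$.

We check that $\theta(\pa_if)=0$. If $i$ has a successor, then $\pa_if=a_iy^{u_i}+y_{i+1}^{a_{i+1}}$. By~\eqref{eq:swap}, both monomials are mapped to the line $\cH_{\ga(u_i)}$. By~\eqref{eq:swap} and Lemma~\ref{lem:three}, their images pair with $e_{s-u_i}$ to give
\[
\lan e_0,e_{u_i},e_{s-u_i}\ran=1\quad\text{and}\quad
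\lan e_{v_{i+1}},e_{(a_{i+1}-1)v_{i+1}},e_{s-u_i}\ran=-a_i .
\]
So $\theta(\pa_if)=0$. If $i=n$ is the end of a chain, then $\pa_nf=a_ny^{u_n}$, and $\ga(u_n)$ fixes only $x_n$. Its sector is zero, because none of the forms $x_n^\ell dx_n$ with $0\le\ell\le a_n-2$ is $J$-invariant.

Thus $\theta$ descends to a surjection $\cQ_f\to\cH$. The monomial $y^s$ has degree $\hat c$ and $\theta(y^s)=e_s\ne0$. So $\theta$ is nonzero on the socle, which lies in every nonzero ideal. Therefore $\theta$ is injective. Finally, the functional $h\mapsto\lan\theta(h),\one\ran$ vanishes outside degree $\hat c$, and it equals $1$ on $y^s$ by Lemma~\ref{lem:three}. So it is the normalized residue, and $\theta$ preserves the metrics.
\end{proof}

\section{Mirror Frobenius manifolds}\label{sec:mfd}

In this section we prove Theorem~\ref{thm:main}. Now $\bw$ is any invertible polynomial, and $\theta_i=\theta(y_i)$.

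\subsection{A four-point correlator}

\begin{lem}\label{lem:four}
Write $M_j=y_j^2y^u$, and suppose that $u\ne0$. Then $\lan\theta_j,\theta_j,e_u,e_s\ran=-q_j$.
\end{lem}

\begin{proof}
An atomic summand not containing $x_j$ contributes the factor $\Lambda_{0,4}(\one,\one,\one,e_s)=1$. So we may assume that $\bw$ is atomic. The vectors $(m^1,\dots,m^4)=(v_j,v_j,u,s)$ are standard, and $k=v_j$. Once we know that Theorem~\ref{thm:gue} applies, it gives, by~\eqref{eq:c},
\begin{equation}\label{eq:four}
\lan\theta_j,\theta_j,e_u,e_s\ran=-\sum_l\frac{\eps_j}{\eps_l}\,d_l .
\end{equation}

The three sums $m^\alpha+m^\beta$ are $2v_j$, $u_j$ and $u_j$. Put $\eta=\nu(2v_j)$. By Lemma~\ref{lem:box}, every argument of $B$ in~\eqref{eq:chiodo} lies in $[0,1]$, except possibly $\eta_l$. The terms $B(q_l)$ and $B(\nu_l(s))=B(1-q_l)$ cancel. With $\rho=(E^{-1}v_j)_l$ and $\delta=\delta_{lj}$, we get
\begin{align*}
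2d_l&=\big[b(q_l+2\rho)-2b(q_l+\rho)\big]-\big[b(q_l+\delta-2\rho)-2b(q_l+\delta-\rho)\big]+(B-b)(\eta_l)\\
&=2\delta_{lj}\,q_j+(B-b)(\eta_l),
\end{align*}
because $b(x\pm2\rho)-2b(x\pm\rho)=2\rho^2-b(x)$. Moreover, $x_l$ is concave if $0\le\eta_l\le1+\delta_{lj}$. Indeed, $L_l$ has negative total degree, and by~\eqref{eq:nodal} it then has nonpositive degree on every component of every fiber.

If $a_j\ge3$, then $2v_j$ is in the box. So all variables are concave, $d_l=\delta_{lj}q_j$, and~\eqref{eq:four} equals $-q_j$.

If $a_j=2$, then $j$ has a predecessor, since $u\neq0$. By~\eqref{eq:swap}, $\eta=\nu(u_{j-1})+v_j-v_{j-1}$, where $u_{j-1}$ is narrow. Thus $\eta_j\in(1,2)$, $\eta_{j-1}\in(-1,0)$, and the other coordinates lie in $(0,1)$. It follows that
\[
d_j=q_j+1-\eta_j,\qquad d_{j-1}=\eta_{j-1},\qquad d_l=0\ \text{ otherwise},
\]
and that every variable other than $x_{j-1}$ is concave. The variable $x_{j-1}$ is not concave, since $R\pi_*L_{j-1}$ has rank zero and nonzero degree. So~\eqref{eq:four} equals
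\[
-d_j+a_{j-1}d_{j-1}=-q_j-1+(E\eta)_{j-1}=-q_j.\qedhere
\]
\end{proof}

\begin{rem}
In the arXiv version of~\cite{HPSV}, both Gu\'er\'e's formula and the tabulated values of $d_l$ have the sign opposite to ours. The two signs cancel, and the correlators agree.
\end{rem}

\subsection{Quantum Jacobian relations}

We shift the MF CohFT by
\[
\tau(t)=\sum_it_i\theta_i-\frac12\sum_{i:\ M_i=y_i^2}q_it_i^2\,\one .
\]
The second sum takes the place of Lemma~\ref{lem:four} when $u=0$. Write $\star$ for $\star_{\tau(t)}$, and consider the operators
\[
D_i=z\frac{\pa}{\pa t_i}+\frac{\pa\tau}{\pa t_i}\star
\]
on $\cH[t,z]$. They commute, since the Dubrovin connection of a CohFT is flat. Also $[D_i,t_j]=z\delta_{ij}$, so
\begin{equation}\label{eq:weyl}
[h(D),t_j]=z\,(\pa_jh)(D)\qquad\text{for }h\in\C[y].
\end{equation}

We use a second grading besides the degree. Let the \emph{charge} of the monomial $y^m$, and of the sector $\cH_{\ga(m)}$, be the class of $m$ in $\Z^n/E\Z^n$. Give $t_i$ degree $1-p_i$ and charge $-v_i$, and give $z$ degree $1$ and charge $0$. Then $\tau(t)$ has degree $1$ and charge $0$. By homogeneity and the selection rule, $\star$ respects both gradings. Hence $D_i$ has the degree and the charge of $y_i$.

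\begin{prop}\label{prop:key}
The operators $P_i=\pa_if(D)+t_i$ annihilate $\one$.
\end{prop}

\begin{proof}
The vector $P_i\one$ has degree $1-p_i<1$. The grading of $\cH$ is nonnegative, $\deg z=1$ and $\deg t_j\ge\frac12$. So $P_i\one$ does not involve $z$ and is at most linear in $t$. Its constant term is $\theta(\pa_if)=0$. Thus
\[
P_i\one=\sum_jt_jr_{ij},
\]
where $r_{ij}\in\cH$ has the degree and the charge of $y_j/y_i$.

\medskip\noindent
{\sf Diagonal terms.} We claim that
\begin{equation}\label{eq:M}
M_j(D)\one\big|_{t=0}=-q_jz\,\one .
\end{equation}
The left-hand side has charge $0$ and degree $1$, so it is a multiple of $z\one$. If $M_j=y_j^2$, the coefficient of $z$ is $\pa^2\tau/\pa t_j^2=-q_j\one$. Otherwise write $M_j=y_j^2y^u$. The degree $1-2p_j$ of $D^u\one$ is smaller than the degrees of $z$ and $t_j$. So on the $t_j$-axis $D^u\one$ is the constant $e_u$. The coefficient of $z$ in $D_j^2D^u\one|_{t=0}$ is then $\pa_{t_j}(\theta_j\star e_u)|_{t=0}$. Its pairing with $e_s$ is $-q_j$ by Lemma~\ref{lem:four}, and $\lan\one,e_s\ran=1$. This proves~\eqref{eq:M}.

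Since $y_i\pa_if=\sum_ja_{ij}M_j$ and $\sum_ja_{ij}q_j=1$, we obtain
\[
z\,r_{ii}=D_iP_i\one\big|_{t=0}=\sum_ja_{ij}M_j(D)\one\big|_{t=0}+z\one=0 .
\]

\medskip\noindent
{\sf Off-diagonal terms.} Suppose that $e_m$ occurs in $r_{ij}$, where $i\ne j$. Comparing charges and degrees gives
\[
m+v_i-v_j=Ek,\qquad 0\ne k\in\Z^n,\qquad \textstyle\sum k_l=0 .
\]
If $k_l<0$, then the inequality $a_lk_l+k_{l+1}\ge-\delta_{lj}$ gives
\[
k_l+k_{l+1}\ge(a_l-1)|k_l|-\delta_{lj}\ge0 .
\]
In particular $k_{l+1}>0$, so the pairs $\{l,l+1\}$ with $k_l<0$ are disjoint. As $\sum k_l=0$, equality holds for each pair, and the entries outside the pairs vanish. This forces $a_j=2$ and $k=v_{j+1}-v_j$. Then $y_iy^m=y_jM_{j+1}/M_j=y_{j+1}^{a_{j+1}}/y_{j-1}$, whence
\begin{equation}\label{eq:exc}
j=i-1,\qquad a_j=2,\qquad y_{j-1}y^m=y_i^{a_i-1}.
\end{equation}

So if $P_i\one\ne0$, then $P_i\one=c\,t_je_m$ with $c\ne0$ and with $j,m$ as in~\eqref{eq:exc}. Since $\pa_j^2f=2y_{j-1}$, formula~\eqref{eq:weyl} gives
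\[
P_jP_i\one\big|_{t=0}=2cz\,\theta(y_{j-1}y^m)=2cz\,e_{(a_i-1)v_i}.
\]
The last equation in~\eqref{eq:exc} shows that $j$ has no predecessor other than possibly $i$. So either $P_j\one=0$, or the same computation with $i$ and $j$ interchanged shows that $P_iP_j\one|_{t=0}$ is a multiple of the different basis vector $e_{(a_j-1)v_j}$. Both are impossible, because $[P_i,P_j]=z(\pa_j\pa_if-\pa_i\pa_jf)(D)=0$.
\end{proof}

\subsection{Comparison with the Brieskorn lattice}\label{sec:lattice}

We first specify the primitive form, following~\cite{HLSW}.

\begin{lem}
The standard monomials form a good basis.
\end{lem}

\begin{proof}
The character group of $G_f$ is $\Z^n/E\Z^n$, and the form $[y^m]$ has character $m+v$. So $K_f([y^m],[y^{m'}])$ vanishes unless $m+m'+2v\in E\Z^n$, that is, unless $\ga(m)\ga(m')=1$. In that case $\deg y^m+\deg y^{m'}=\hat c$ by~\eqref{eq:deg}, and the pairing has degree $\hat c+2\sum p_i=n$.
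\end{proof}

Let $S$, $\omega_m$, $\zeta$ and $\tau_m$ be given by Theorem~\ref{thm:saito} for this basis, with the metric normalized as in Definition~\ref{df:mirror}. We regard $S$ as a neighborhood of $0$ in $\cH$ by means of the map $\sum\tau_me_m$. By Theorem~\ref{thm:alg} and~\eqref{eq:deg}, this identifies the flat metrics, the gradings and the Euler fields of the two models.

Let $T\subset S$ be the linear slice which parametrizes the functions
\[
F_t=f+\sum_it_iy_i .
\]
If $x_i^2$ is an atomic summand of $\bw$, then $y_i$ is not standard, and from now on we put $t_i=0$ for such $i$.

\begin{prop}\label{prop:slice}
The point $F_t$ of $S$ is $\tau(t)$, and Saito's product at this point is $\star_{\tau(t)}$.
\end{prop}

\begin{proof}
It is enough to compare Taylor series in $t$. Define a $\C[[t,z]]$-linear map
\[
\Phi:\C[[y,t,z]]\to\cH[[t,z]],\qquad \Phi(y^m)=D^m\one .
\]
This makes sense for power series because $\Phi$ preserves degrees and all the variables have positive degree. By~\eqref{eq:weyl} and Proposition~\ref{prop:key},
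\[
\Phi\big((z\pa_{y_i}+\pa_if+t_i)y^m\big)=D^mP_i\one=0 .
\]
So $\Phi$ descends to $\cB_F|_T$. By construction it takes $z\nabla_{\pa/\pa t_i}=z\pa_{t_i}+y_i$ to $D_i$.

We show that $\Phi(\omega_m)=e_m$ for $m\in\fB$. Let $A(t,z)$ be the matrix of $\Phi$ in these two bases. The vector $D^m\one|_{t=0}$ lies in $\cH_{\ga(m)}[z]$, and by~\eqref{eq:deg} its degree is that of $\cH_{\ga(m)}$. So it does not involve $z$, and it equals $\theta(y^m)=e_m$. Thus $A(0,z)=1$. Next, let $C_i(t)$ and $C_i'(t)$ be the matrices of $D_i$ and $z\nabla_{\pa/\pa t_i}$ in the bases $e_m$ and $\omega_m$. They do not depend on $z$, and
\[
z\,\pa_{t_i}A=AC_i'-C_iA .
\]
Suppose that $A\ne1$, and let $A_d$ be the term of lowest order $d\ge1$ in $t$ of $A-1$. Then $z\pa_{t_i}A_d$ equals the term of order $d-1$ of $C_i'-C_i$. One side is divisible by $z$ and the other does not depend on $z$, so both vanish. This holds for every coordinate $t_i$ of $T$, so $A_d=0$, a contradiction.

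In particular $\Phi(\zeta)=\one$. Applying $\Phi$ to Theorem~\ref{thm:saito}(ii) gives
\[
\sum_m\frac{\pa\tau_m}{\pa t_i}\,e_m=D_i\one=\frac{\pa\tau}{\pa t_i},
\]
which proves the first assertion. Modulo $z$, the map $\Phi$ is an algebra homomorphism from the Jacobian algebra of $F_t$ to $(\cH[[t]],\star)$. We have $\omega_m\equiv(\pa_{\tau_m}F)\,\zeta$ modulo $z$, so this homomorphism takes $\pa_{\tau_m}F$ to $e_m$. By Theorem~\ref{thm:saito}(i), this is the second assertion.
\end{proof}

\subsection{Mirror symmetry in all genera}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sard's theorem, applied to the gradient of $f$, the function $F_t$ is Morse for general $t\in T$. Its critical values are then also distinct for general $t$, since the value at a critical point $y(t)$ has differential $\sum y_i(t)\,dt_i$. So a general $F_t$ is a semisimple point of $S$.

By Proposition~\ref{prop:slice}, the product, the metric, the grading and the Euler vector at this point are those of the shifted MF CohFT $\Lambda^{\tau(t)}$. By Theorem~\ref{thm:tel}, the correlators of $\Lambda^{\tau(t)}$ are therefore the ones which Givental's formula assigns to $F_t$, with $e_m$ corresponding to $\pa_{\tau_m}$.

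Now let $t\to0$. The correlators of $\Lambda^{\tau(t)}$ are polynomials in $t$, and they tend to the MF correlators with insertions $e_m=\theta(y^m)$. By Milanov's theorem, Givental's correlators at $F_t$ tend to the Saito-Givental correlators of $(\bw^T,\zeta)$ with insertions $y^m$. Hence the two coincide.
\end{proof}

\begin{thebibliography}{HLSW}

\bibitem[BH]{BH} P.~Berglund, T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B 393 (1993), 377--391.

\bibitem[Chi]{Chi} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008), 1461--1496.

\bibitem[FJR]{FJR} H.~Fan, T.~Jarvis, Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. 178 (2013), 1--106.

\bibitem[Giv]{Giv} A.~Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

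\bibitem[Gu1]{Gue} J.~Gu\'er\'e, \emph{A Landau-Ginzburg mirror theorem without concavity}, Duke Math. J. 165 (2016), 2461--2527.

\bibitem[Gu2]{Gue2} J.~Gu\'er\'e, \emph{Hodge integrals in FJRW theory}, arXiv:1509.07047.

\bibitem[Gst]{Gst} M.~Guest, \emph{Quantum cohomology via $D$-modules}, Topology 44 (2005), 263--281.

\bibitem[HLSW]{HLSW} W.~He, S.~Li, Y.~Shen, R.~Webb, \emph{Landau-Ginzburg mirror symmetry conjecture}, arXiv:1503.01757.

\bibitem[HPSV]{HPSV} W.~He, A.~Polishchuk, Y.~Shen, A.~Vaintrob, \emph{A Landau-Ginzburg mirror theorem via matrix factorizations}, arXiv:2001.00536.

\bibitem[Her]{Her} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem[HM]{HM} C.~Hertling, Yu.~Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, arXiv:math/0207089.

\bibitem[Kim]{Kim} B.~Kim, \emph{Quantum cohomology of flag manifolds $G/B$ and quantum Toda lattices}, Ann. of Math. 149 (1999), 129--148.

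\bibitem[KM]{KM} M.~Kontsevich, Yu.~Manin, \emph{Gromov-Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem[Kra]{Kra} M.~Krawitz, \emph{FJRW rings and Landau-Ginzburg mirror symmetry}, arXiv:0906.0796.

\bibitem[Kre]{Kre} M.~Kreuzer, \emph{The mirror map for invertible LG models}, Phys. Lett. B 328 (1994), 312--318.

\bibitem[KS]{KS} M.~Kreuzer, H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992), 137--147.

\bibitem[LLSS]{LLSS} C.~Li, S.~Li, K.~Saito, Y.~Shen, \emph{Mirror symmetry for exceptional unimodular singularities}, J. Eur. Math. Soc. 19 (2017), 1189--1229.

\bibitem[Mil]{Mil} T.~Milanov, \emph{Analyticity of the total ancestor potential in singularity theory}, Adv. Math. 255 (2014), 217--241.

\bibitem[PPZ1]{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

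\bibitem[PPZ2]{PPZ2} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Tautological relations via $r$-spin structures}, J. Algebraic Geom. 28 (2019), 439--496.

\bibitem[PV]{PV} A.~Polishchuk, A.~Vaintrob, \emph{Matrix factorizations and cohomological field theories}, J. Reine Angew. Math. 714 (2016), 1--122.

\bibitem[SaK]{SaK} K.~Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. 19 (1983), 1231--1264.

\bibitem[SaM]{SaM} M.~Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), 27--72.

\bibitem[ST]{ST} B.~Siebert, G.~Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997), 679--695.

\bibitem[Tel]{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\end{thebibliography}

\end{document}
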